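\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\im}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Or}{{\mathcal O}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bl}{{\mathbf l}}
\newcommand{\bfm}{{\mathbf m}}
\newcommand{\norma}[1]{\left\|#1\right\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of the boundary effect\\ in Klein--Gordon chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

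\begin{abstract}
We give an elementary proof of the theorem of Bambusi, Carati and Penati on long waves of small amplitude in a Klein--Gordon chain. Such waves follow the nonlinear Schr\"odinger equation, up to a correction whose Fourier coefficients decay exponentially under periodic boundary conditions and as a power under Dirichlet ones. The proof rests on an explicit estimate for the product of two normal modes and on one integration by parts in time. It also gives the sharp bound $k^{-3}$ on each Dirichlet coefficient, and it covers a wider range of the coupling constant.
\end{abstract}

\section{Introduction.}

The way a chain of oscillators shares energy among its normal modes depends on how its ends are held. This was observed numerically for the Klein--Gordon chain in \cite{BMP08} and explained by Bambusi, Carati and Penati \cite{BCP09}. The aim of this paper is a short and self-contained proof of their main result, \cite[Theorem 2.1]{BCP09}.

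The result concerns data whose amplitude and wave number are both of order $\mu\sim1/N$, where $N$ measures the length of the chain. It says that for $|t|\le T\mu^{-2}$
\[
z(t)=\mu z^a(t)+\mu^2z_1(t),
\]
where $z^a$ is built from a solution of the nonlinear Schr\"odinger equation (NLS). With periodic boundary conditions (PBC), $z_1$ is bounded in an analytic norm. With Dirichlet boundary conditions (DBC), it is bounded in the Sobolev norms of order $s<5/2$.

The proof in \cite{BCP09} composes two Lie transforms and solves their homological equations by Neumann series. It transfers the nonlinearity to the continuum, where multiplication by a step function is studied in fractional Sobolev spaces. It then extracts the leading parts of the normal form and of the transformation, with a loss of derivatives. We replace these steps by two observations.

\begin{enumerate}
\item The Fourier coefficients of a product of two Dirichlet modes are second differences of the cotangent. It follows that products preserve the bound $|\hat u_k|\le Ck^{-3}$, even when absolute values are taken term by term. The quadratic nonlinearity can then be removed by plain division.
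\item The usual multiple scale approximation can be used unchanged for both boundary conditions. With DBC its residual has the required size $\mu^4$ only in a norm weaker by two derivatives. However, the residual oscillates at nearly integer frequencies, while the frequency of the $k$-th mode is at distance at least of order $\mu^2k^2$ from the integers. One integration by parts recovers the two derivatives.
\end{enumerate}
Gronwall's lemma then concludes the proof. No transformation has to be inverted or expanded in $\mu$, and no normal form has to be computed.

The proof in \cite{BCP09} requires the coupling constant $a$ to be less than $1/3$ (see Theorem 3.1 there). Ours works for every $a>0$ with PBC and for $a<3/4$ with DBC, which includes the value $a=1/2$ of the simulations. We also show that the threshold $3/4$ cannot be raised.

\medskip

The general scheme (approximate solution, quadratic correction, Gronwall) is classical. It is due to Kalyakin \cite{Kal88}, Kirrmann, Schneider and Mielke \cite{KSM92} and Schneider \cite{Sch98}, and it was applied to infinite chains by Giannoulis and Mielke \cite{GM06}. The quadratic correction is the first step of Poincar\'e's normal form, used as in Shatah \cite{Sha85}. Estimates with absolute values of the coefficients are a standard tool in normal form theory \cite{BG06}. The closest precedent for the first observation is the work of Mastropietro and Procesi \cite{MP06} on the beam equation, which uses the continuum version of our coefficients together with pointwise power bounds. The second observation is a lattice form of the familiar exchange of one time derivative for two space derivatives in Schr\"odinger equations \cite{Kat87}. Other regimes of the Klein--Gordon chain are treated in \cite{PPP16,Pas23}. We know of no earlier proof of the Dirichlet statement other than that of \cite{BCP09}.

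\medskip

Section \ref{S.main} contains the model and the statements. Section \ref{S.est} contains the three lemmas on which the proof rests, and Section \ref{S.proof} puts them together. A standard fact about the NLS is proved in the appendix.

\section{Main result}\label{S.main}

\subsection{The model.}

Let $a>0$ and $\alpha,\beta\in\R$. The chain has Hamiltonian
\[
H(p,q)=\sum_j\Big(\frac{p_j^2+q_j^2}2+\frac a2(q_j-q_{j-1})^2+\frac\alpha3q_j^3+\frac\beta4q_j^4\Big),
\]
so that $p=\dot q$ and
\begin{equation}\label{chain}
\ddot q+q-a\Delta q+\alpha q^2+\beta q^3=0,\qquad(\Delta q)_j:=q_{j+1}-2q_j+q_{j-1}.
\end{equation}
Products of sequences are taken site by site. With PBC, $j\in\Z/(2N+2)\Z$. With DBC, the moving sites are $j=1,\dots,N$, and $q_0=q_{N+1}=0$. Set $\mu:=\pi/(N+1)$. The normal modes are
\[
e_k(j):=\begin{cases}\e^{\im\mu kj},&-N-1\le k\le N\quad\text{(PBC)},\\
\sin(\mu kj),&1\le k\le N\quad\text{(DBC)},\end{cases}
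\]
and we write $u=\sum_k\hat u_ke_k$. One has $(1-a\Delta)e_k=\omega_k^2e_k$, with
\[
\omega_k:=\sqrt{1+4a\sin^2(\mu k/2)},\qquad1\le\omega_k\le\omega_*:=\sqrt{1+4a}.
\]

\subsection{The phenomenon and its explanation.}

In the simulations of \cite{BMP08,BCP09} only the first mode is initially excited. With PBC the averaged energy of the $k$-th mode falls off exponentially in $k$. With DBC and $\alpha\ne0$ the exponential part is followed by a tail close to $k^{-6}$. The following norms distinguish the two behaviours.

\begin{definition}
For a sequence $u=\sum\hat u_ke_k$, or a function $u=\sum_{k\in\Z}\hat u_k\e^{\im kx}$ on $\T:=\R/2\pi\Z$, put
\[
\norma u_{s,\sigma}^2:=\sum_k[k]^{2s}\e^{2\sigma|k|}|\hat u_k|^2,\qquad[k]:=\max\{1,|k|\}.
\]
For $z=(p,q)$ put $\norma z_{s,\sigma}:=\norma p_{s,\sigma}+\norma q_{s,\sigma}$.
\end{definition}

These norms are equivalent to those of \cite{BCP09}, uniformly in $N$. Let $\varphi(x,\tau)$ solve on $\T$ the NLS
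\begin{equation}\label{nls}
-\im\varphi_\tau=-\tfrac12\varphi_{xx}+\gamma|\varphi|^2\varphi,\qquad
\gamma:=\frac3{8a}\Big(\beta-\frac{10}9\alpha^2\Big),\qquad\varphi(\cdot,0)=\varphi^0.
\end{equation}
With DBC we take $\varphi^0$ odd, so that $\varphi$ is odd at all times. Define $z^a=(p^a,q^a)$ by
\[
p^a_j(t)+\im q^a_j(t):=\e^{\im t}\varphi(\mu j,a\mu^2t),
\]
and let $z=(p,q)$ be the solution of \eqref{chain} with $z(0)=\mu z^a(0)$.

\begin{remark}
The arXiv version of \cite{BCP09} prints $\mu=1/N$ and omits the factor $\frac12$ in \eqref{nls}. The normalizations above are forced. The first makes $z^a$ satisfy the boundary conditions. The second matches the expansion $\omega_k=1+\frac a2\mu^2k^2+\dots$, which is also the one used in Section 4 there.
\end{remark}

If $\norma{\varphi^0}_{0,\sigma}\le1$ with $\sigma>0$, then for each $T>0$ there is $\sigma'>0$ such that
\begin{equation}\label{H}
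\sup_{|\tau|\le aT}\norma{\varphi(\cdot,\tau)}_{r,\sigma'}\le C_r\qquad\text{for every }r\ge0;
\end{equation}
see Lemma \ref{l.nls}.

\begin{theorem}\label{t.main}
Let $a>0$ in the case of PBC, and $0<a<3/4$ in the case of DBC. Let $\norma{\varphi^0}_{s,\sigma}\le1$ with $\sigma>0$. For every $T>0$ there are $\mu_*,C>0$, independent of $N$ and $\varphi^0$, such that for $\mu<\mu_*$ and $|t|\le T\mu^{-2}$ the solution exists and
\begin{equation}\label{main}
z(t)=\mu z^a(t)+\mu^2z_1(t),\qquad\norma{z_1(t)}_{s,\sigma'}\le C,
\end{equation}
where
\[
\begin{array}{lll}
s>\frac12,&\sigma'>0\ \text{as in \eqref{H}},&\text{for PBC},\\[3pt]
\frac12<s<\frac52,&\sigma'=0,&\text{for DBC}.
\end{array}
\]
With DBC the correction $z_1=(p^{(1)},q^{(1)})$ obeys the stronger bound
\begin{equation}\label{pointwise}
|\hat p^{(1)}_k(t)|+|\hat q^{(1)}_k(t)|\le Ck^{-3},\qquad1\le k\le N.
\end{equation}
\end{theorem}

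\begin{remark}
The datum enters the proof only through \eqref{H}, and no part of the width $\sigma'$ is lost. Thus with DBC any smooth odd solution of \eqref{nls} is allowed, with constants depending on the $C_r$. With PBC, $\sigma'$ is independent of $T$ whenever \eqref{H} holds for all times, which is the situation described in \cite[Remark 2.2]{BCP09}.
\end{remark}

The next two statements are complements, and they play no role in the proof of Theorem \ref{t.main}. Put $v^0_j(t):=\Im(\e^{\im t}\varphi^0(\mu j))$, and define $z_{10}:=(\dot\xi,\xi)$ by
\begin{equation}\label{xi}
\ddot\xi+\xi-a\Delta\xi=-\alpha(v^0)^2,\qquad\xi(0)=\dot\xi(0)=0.
\end{equation}
If the initial velocity is zero, then $(v^0)^2=\Phi\cos^2t$ with $\Phi_j:=|\varphi^0(\mu j)|^2$. In that case, for $\omega_k\neq2$,
\begin{equation}\label{xi.expl}
\hat\xi_k(t)=-\frac\alpha2\Big[\frac{1-\cos\omega_kt}{\omega_k^2}+\frac{\cos\omega_kt-\cos2t}{4-\omega_k^2}\Big]\hat\Phi_k.
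\end{equation}

\begin{theorem}\label{t.short}
Under the assumptions of Theorem \ref{t.main}, for $0<b<1$ and $|t|\le T\mu^{-b}$ one has $\norma{z_1(t)-z_{10}(t)}_{s,\sigma'}\le C\mu^{1-b}$.
\end{theorem}

This is the counterpart of \cite[Theorem 2.2]{BCP09}, with \eqref{xi.expl} in place of the profile printed there.

\begin{proposition}\label{p.sharp}
Consider DBC with $\alpha\ne0$ and $\varphi^0=\im\kappa\sin x$, where $0<\kappa\le1$.
\begin{itemize}
\item[(i)] If $a<3/4$, there is $c_0>0$ such that $|\hat q^{(1)}_k(\pi/2)|\ge c_0k^{-3}$ for all large $N$ and all odd $k$ with $3\le k\le N/2$. In particular \eqref{main} fails for $s=5/2$.
\item[(ii)] If $a>3/4$, then \eqref{main} fails for every $s\in(2,5/2)$ and every $T>0$.
\end{itemize}
\end{proposition}

Mode energies are quadratic in the Fourier coefficients, so \eqref{pointwise} and (i) give exactly the observed exponent $-6$.

\section{The three basic estimates.}\label{S.est}

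\subsection{Preliminaries and main claims.}

From now on $C$ denotes constants independent of $N$. We fix
\[
\nu=3,\ \ \sigma'=0\quad\text{(DBC)},\qquad\qquad\nu\ge3\text{ arbitrary},\ \ \sigma'\text{ as in \eqref{H}}\quad\text{(PBC)},
\]
and work with the norms
\[
|u|_r:=\max_k\,[k]^r\e^{\sigma'|k|}|\hat u_k|.
\]
Write \eqref{chain} as $\dot z=Lz+F(z)$, where
\[
Lz:=(-q+a\Delta q,\,p),\qquad F(z):=(-\alpha q^2-\beta q^3,\,0).
\]
We allow complex $p,q$. For $\bk=(k,\pm)$ put
\[
\lambda_\bk:=\pm\omega_k,\qquad z_\bk:=\frac12\Big(\hat q_k+\frac{\hat p_k}{\im\lambda_\bk}\Big),\qquad
|z|_r:=\max_\bk\,[k]^r\e^{\sigma'|k|}|z_\bk|.
\]
Then $\hat q_k=z_{(k,+)}+z_{(k,-)}$ and $(Lz)_\bk=\im\lambda_\bk z_\bk$, so $\e^{tL}$ is an isometry. The norm $|z|_r$ is equivalent to $|p|_r+|q|_r$ uniformly in $N$. Since $\norma z_{s,\sigma'}\le C|z|_\nu$ for $s<\nu-\frac12$, all of Theorem \ref{t.main} follows from
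\begin{equation}\label{goal}
|z(t)-\mu z^a(t)|_\nu\le C\mu^2,\qquad|t|\le T\mu^{-2}.
\end{equation}

The first lemma controls products. Define $c^m_{kl}$ by $e_ke_l=\sum_mc^m_{kl}e_m$, and let $w_k:=[k]^\nu\e^{\sigma'|k|}$.

\begin{lemma}\label{l.prod}
For every $m$,
\begin{equation}\label{prod1}
\sum_{k,l}\frac{|c^m_{kl}|}{w_kw_l}\le\frac C{w_m}.
\end{equation}
In particular $|uv|_\nu\le C|u|_\nu|v|_\nu$. With DBC one also has
\begin{equation}\label{prod2}
\sum_{k,l}\frac{|c^m_{kl}|}{k\,l^3}\le\frac Cm.
\end{equation}
\end{lemma}

The second lemma removes the quadratic term.

\begin{lemma}\label{l.K}
Let $a$ be as in Theorem \ref{t.main}. There is a symmetric bilinear map $K$ such that
\begin{equation}\label{homo}
2K(z,Lz)-LK(z,z)=(\alpha q^2,0),\qquad|K(z,z')|_\nu\le C|z|_\nu|z'|_\nu.
\end{equation}
With DBC one also has $|K(z,z')|_1\le C|z|_3|z'|_1$.
\end{lemma}

The third lemma provides an approximate solution. We need to record the form of its time dependence as well as its size.

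\begin{definition}
A curve $f(t)$ of sequences or of phase points is $\Or_r(\varepsilon)$ if
\[
f(t)=\sum_{|n|\le n_0}\e^{\im nt}f_n(a\mu^2t),\qquad
|f_n(\tau)|_r+|f_n'(\tau)|_r\le C\varepsilon\quad\text{for }|\tau|\le aT.
\]
The functions $f_n$ may depend on $N$, but $n_0$ and $C$ may not.
\end{definition}

\begin{lemma}\label{l.Z}
One has $z^a=\Or_\nu(1)$, and there is a curve $Z$, independent of $\nu$, such that
\[
Z-\mu z^a=\Or_\nu(\mu^2),\qquad R:=\dot Z-LZ-F(Z)=\Or_{\nu-2}(\mu^4).
\]
\end{lemma}

\subsection{The product of two modes.}

\begin{proof}[Proof of Lemma \ref{l.prod}]
With PBC, $c^m_{kl}=1$ if $m\equiv k+l$ modulo $2N+2$, and $c^m_{kl}=0$ otherwise. In the first case $|m|\le|k|+|l|$, so that
\[
\frac{w_m}{w_kw_l}\le2^\nu\big([k]^{-\nu}+[l]^{-\nu}\big).
\]
For fixed $m$ each of $k,l$ determines the other, and \eqref{prod1} follows.

With DBC, $c^m_{kl}=\frac{2\mu}\pi\sum_{j=1}^N\sin(\mu kj)\sin(\mu lj)\sin(\mu mj)$. The sum $\sum_{j=1}^N\sin(\mu nj)$ equals $\cot(\mu n/2)$ for odd $n$ and $0$ for even $n$. Hence $c^m_{kl}=0$ when $k+l+m$ is even, and otherwise
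\begin{equation}\label{cot}
c^m_{kl}=h(m+k-l)-h(m+k+l)+h(m-k+l)-h(m-k-l),
\end{equation}
where
\[
h(x):=\frac\mu{2\pi}\cot\frac{\mu x}2,\qquad h''(x)=\frac{\mu^3\cos(\mu x/2)}{4\pi\sin^3(\mu x/2)}.
\]
Let $d(x)$ be the distance from $x$ to $(2N+2)\Z$. Then $|\sin(\mu x/2)|\ge\mu d(x)/\pi$. Using also $\cot x-\cot y=\sin(y-x)/(\sin x\sin y)$, we get
\[
|h(x+l)-h(x-l)|\le\frac{Cl}{d(x+l)\,d(x-l)},\qquad|h''(x)|\le\frac C{d(x)^3}.
\]

Use the first bound with $x=m\pm k$. As $k$ varies with $k+l+m$ odd, each argument in \eqref{cot} runs through distinct nonzero residues modulo $2N+2$, on which $\sum d^{-2}\le2\sum_{n\ge1}n^{-2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{near}
\sum_k|c^m_{kl}|\le Cl.
\end{equation}
If $k,l\le m/4$, the right side of \eqref{cot} equals $-\int_{-k}^k\int_{-l}^lh''(m+x+y)\,dy\,dx$. Since $d\ge m/2$ on $[m/2,3m/2]$, the second bound gives
\begin{equation}\label{far}
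|c^m_{kl}|\le C\,kl\,m^{-3},\qquad k,l\le m/4.
\end{equation}

Now consider \eqref{prod1}, where $w_k=k^3$. By \eqref{near}, the terms with $k>m/4$ contribute at most $Cm^{-3}\sum_ll^{-2}$. By symmetry so do those with $l>m/4$. By \eqref{far}, the others contribute at most $Cm^{-3}\sum_{k,l}(kl)^{-2}$. This proves \eqref{prod1}.

In \eqref{prod2}, for $k\le m$ use $k^{-1}\le m^2k^{-3}$ and \eqref{prod1}. For $k>m$ use $k^{-1}\le m^{-1}$ and \eqref{near}.
\end{proof}

\subsection{Removal of the quadratic term.}

\begin{proof}[Proof of Lemma \ref{l.K}]
Summing over the $\bk,\bl$ with $c^m_{kl}\ne0$, define
\[
K(z,z')_\bfm:=-\frac\alpha{2\lambda_\bfm}\sum_{\bk,\bl}\frac{c^m_{kl}}{\lambda_\bk+\lambda_\bl-\lambda_\bfm}\,z_\bk z'_\bl.
\]
In $2K(z,Lz)-LK(z,z)$ each term is multiplied by $\im(\lambda_\bk+\lambda_\bl-\lambda_\bfm)$, which gives the identity in \eqref{homo}. The two bounds follow from \eqref{prod1} and \eqref{prod2}, provided the denominators stay away from zero.

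Up to sign, a denominator is either $\omega_k+\omega_l+\omega_m\geq3$, or the sum of two of these frequencies minus the third. With DBC the latter is at least $2-\omega_*$, which is positive since $a<3/4$.

With PBC write $\omega_k^2=1+\delta_k^2$, where $\delta_k:=2\sqrt a\,|\sin(\mu k/2)|$. Since $m\equiv k+l$, each of $\delta_k,\delta_l,\delta_m$ is at most the sum of the other two. The triangle inequality in $\R^2$ gives
\[
\omega_k+\omega_l\ge\sqrt{4+(\delta_k+\delta_l)^2}\ge\sqrt{3+\omega_m^2}.
\]
Thus $\omega_k+\omega_l-\omega_m\ge\sqrt{3+\omega_*^2}-\omega_*>0$, and the same holds after permuting $k,l,m$.
\end{proof}

\subsection{Computation of the approximate solution.}

\begin{proof}[Proof of Lemma \ref{l.Z}]
Let $g$ be a function on $\T$, odd in the case of DBC. At the points $x=\mu j$, the function $\e^{\im lx}$ (for DBC, $\sin lx$) coincides with $0$ or with some $\pm e_k$, $|k|\le|l|$. Therefore
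\begin{equation}\label{sample}
\big|(g(\mu j))_j\big|_\nu\le\sum_{l\in\Z}w_l|\hat g_l|\le C\norma g_{\nu+1,\sigma'}.
\end{equation}
Bounds of the form \eqref{H} are preserved by products, because $[k+l]\le2[k][l]$. By \eqref{nls}, they hold for all the $\tau$-derivatives of $\varphi$.

We identify a function of $(x,\theta,\tau)$ with the curve of sequences obtained by setting $x=\mu j$, $\theta=t$, $\tau=a\mu^2t$. Then $d/dt=\partial_\theta+a\mu^2\partial_\tau$. Let
\[
u:=\frac1{2\im}\,\e^{\im\theta}\varphi(x,\tau).
\]
By \eqref{sample}, $u$, $u_{xx}$, their conjugates and all their derivatives in $\theta,\tau$ are $\Or_\nu(1)$. By Lemma \ref{l.prod}, so are products of these. Moreover $\Delta-\mu^2\partial_x^2$ multiplies the $l$-th Fourier coefficient of $u$ by $\mu^2l^2-4\sin^2(\mu l/2)$, which lies in $[0,\mu^4l^4]$. So \eqref{sample} also gives
\begin{equation}\label{taylor}
(\Delta-\mu^2\partial_x^2)u=\Or_\nu(\mu^4).
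\end{equation}

Take $Z:=(\dot Q,Q)$ with $Q:=\mu Q_1+\mu^2Q_2+\mu^3Q_3$ and
\[
Q_1:=u+\bar u,\qquad Q_2:=\frac\alpha3(u^2-6u\bar u+\bar u^2),\qquad
Q_3:=\Big(\frac{\alpha^2}{12}+\frac\beta8\Big)(u^3+\bar u^3).
\]
With DBC, $Q$ vanishes at $j=0,N+1$ because $u$ does. Since $z^a=(\partial_\theta Q_1,Q_1)$, we have $z^a=\Or_\nu(1)$ and $Z-\mu z^a=\Or_\nu(\mu^2)$.

The residual is $R=(E,0)$, with $E:=\ddot Q+Q-a\Delta Q+\alpha Q^2+\beta Q^3$. Collecting powers of $\mu$ and using \eqref{taylor}, we find
\begin{align*}
E={}&\mu\big[(\partial_\theta^2+1)Q_1\big]+\mu^2\big[(\partial_\theta^2+1)Q_2+\alpha Q_1^2\big]\\
&+\mu^3\big[(\partial_\theta^2+1)Q_3+2a\partial_\theta\partial_\tau Q_1-a\partial_x^2Q_1+2\alpha Q_1Q_2+\beta Q_1^3\big]\\
&-a\mu^2\Delta(Q_2+\mu Q_3)+\Or_\nu(\mu^4).
\end{align*}
The first two brackets vanish by inspection. For the third, note that
\[
2\alpha Q_1Q_2+\beta Q_1^3=\big(\tfrac23\alpha^2+\beta\big)u^3+\big(3\beta-\tfrac{10}3\alpha^2\big)|u|^2u+\text{c.c.}
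\]
The terms in $u^3,\bar u^3$ cancel against $(\partial_\theta^2+1)Q_3=-8Q_3$. Since $3\beta-\frac{10}3\alpha^2=8a\gamma$ and $|u|^2=|\varphi|^2/4$, what remains of the bracket is
\[
2a\big(\im u_\tau-\tfrac12u_{xx}+\gamma|\varphi|^2u\big)+\text{c.c.},
\]
which is zero by \eqref{nls}. Finally $|\Delta v|_{\nu-2}\le\mu^2|v|_\nu$ for every sequence $v$, because $4\sin^2(\mu k/2)\le\mu^2k^2$. Hence $\mu^2\Delta(Q_2+\mu Q_3)=\Or_{\nu-2}(\mu^4)$.
\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{S.proof}

We consider $t\ge0$; negative times are treated in the same way.

\subsection{The error estimate.}

We first bound the accumulated effect of the residual.

\begin{lemma}\label{l.S}
Let $S:=R+2K(Z,R)$. Then
\[
\Big|\int_0^t\e^{-t'L}S(t')\,dt'\Big|_\nu\le C\mu^2,\qquad0\le t\le T\mu^{-2}.
\]
\end{lemma}

\begin{proof}
With PBC we may apply Lemma \ref{l.Z} with $\nu+2$ in place of $\nu$. This gives $|S|_\nu\le C\mu^4$, which suffices.

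With DBC, Lemmas \ref{l.K} and \ref{l.Z} give $S=\Or_1(\mu^4)$. So the component $\bk$ of the integral is a sum of boundedly many terms
\[
I=\int_0^t\e^{\im(n-\lambda_\bk)t'}f(a\mu^2t')\,dt',\qquad n\in\Z,\qquad|f|+|f'|\le C\mu^4/k.
\]
Since $\omega_*<2$ and $0<\mu k<\pi$, we have
\[
\omega_k-1=\frac{4a\sin^2(\mu k/2)}{\omega_k+1}\ge\frac{4a}{3\pi^2}\mu^2k^2,\qquad
2-\omega_k\ge\frac{2-\omega_*}{\pi^2}\mu^2k^2.
\]
Thus $|n-\lambda_\bk|\ge\mu^2k^2/C$ for every integer $n$. Integration by parts gives
\[
|I|\le\frac{2\sup|f|+aT\sup|f'|}{|n-\lambda_\bk|}\le\frac{C\mu^2}{k^3}.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t.main}]
By \eqref{homo},
\[
\frac d{dt}\big(z+K(z,z)\big)=L\big(z+K(z,z)\big)+G(z),\qquad G(z):=(-\beta q^3,0)+2K(z,F(z)).
\]
The curve $Z$ satisfies the same equation with $S$ added on the right. Hence $y:=z-Z+K(z,z)-K(Z,Z)$ solves
\begin{equation}\label{y}
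\dot y=Ly+G(z)-G(Z)-S.
\end{equation}
Initially $|z-Z|_\nu\le C\mu^2$. Let $[0,t_*]$ be the largest interval in $[0,T\mu^{-2}]$ on which $|z-Z|_\nu\le\mu$. On this interval $|z|_\nu,|Z|_\nu\le C\mu$. By Lemmas \ref{l.prod} and \ref{l.K}, $G$ is a sum of bounded multilinear terms of degrees three and four. Therefore
\[
|K(z,z)-K(Z,Z)|_\nu\le C\mu|z-Z|_\nu,\qquad|G(z)-G(Z)|_\nu\le C\mu^2|z-Z|_\nu.
\]
For small $\mu$ the first inequality gives $\frac12|z-Z|_\nu\le|y|_\nu\le2|z-Z|_\nu$. Duhamel's formula for \eqref{y} and Lemma \ref{l.S} then yield
\[
|y(t)|_\nu\le C\mu^2+C\mu^2\int_0^t|y(t')|_\nu\,dt'.
\]
By Gronwall's lemma, $|z-Z|_\nu\le2C\e^{CT}\mu^2$ on $[0,t_*]$. For small $\mu$ this is less than $\mu$, so $t_*=T\mu^{-2}$. Since $|Z-\mu z^a|_\nu\le C\mu^2$, we obtain \eqref{goal}.
\end{proof}

\subsection{Short times and optimality.}

For any $a>0$, the correction $z_1=\mu^{-2}(z-\mu z^a)$ vanishes at $t=0$ and solves
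\[
\dot z_1=Lz_1+\mu^{-1}(Lz^a-\dot z^a)-(\alpha v^2+\mu\beta v^3,0),\qquad v:=q^a+\mu q^{(1)}.
\]
By \eqref{taylor}, $Lz^a-\dot z^a=(a\Delta q^a,0)-a\mu^2\partial_\tau z^a=\Or_\nu(\mu^2)$. Suppose that $\mu|z_1|_\nu\le\eta\le1$ on $[0,t]$, where $t\le T\mu^{-2}$. Then $|v-v^0|_\nu\le C(\eta+\mu^2t)$ there. Subtracting \eqref{xi} and using Duhamel's formula, we get
\begin{equation}\label{short}
|z_1(t)-z_{10}(t)|_\nu\le Ct\,(\mu+\eta+\mu^2t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.short}]
By \eqref{goal} we may take $\eta=C\mu$ in \eqref{short}. For $t\le T\mu^{-b}$ the right side is then at most $C\mu^{1-b}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.sharp}]
Here $\Phi=\kappa^2e_1^2$. For odd $k\ge3$, formula \eqref{cot} gives $\hat\Phi_k=-\kappa^2\int_{-1}^1\int_{-1}^1h''(k+x+y)\,dy\,dx$. Fix $\varepsilon>0$. By the expression for $h''$, for large $N$,
\begin{equation}\label{Phi}
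|\hat\Phi_k|\ge k^{-3}/C_\varepsilon\qquad\text{for odd }k\ge3\text{ with }\mu k\le\pi-\varepsilon.
\end{equation}

(i) Since $1<\omega_k<2$, at $t=\pi/2$ the first fraction in \eqref{xi.expl} is at least $1/4$ and the second is nonnegative. So $|\hat\xi_k(\pi/2)|\ge|\alpha\hat\Phi_k|/8$. By \eqref{short} with $\eta=C\mu$, the coefficient $\hat q^{(1)}_k(\pi/2)$ differs from $\hat\xi_k(\pi/2)$ by at most $C\mu k^{-3}$. Now \eqref{Phi} gives the lower bound, and with it $\norma{z_1(\pi/2)}_{5/2,0}^2\ge(\log N)/C$.

(ii) Suppose that \eqref{main} holds for some $s\in(2,5/2)$. Then $|z_1|_3\le C\mu^{s-3}$, so \eqref{short} applies with $\eta=C\mu^{s-2}$. It gives
\begin{equation}\label{contra}
\sup_{0\le t\le1/\mu}|z_{10}(t)|_3=o(1/\mu).
\end{equation}
Since $a>3/4$, there is $x_*\in(0,\pi)$ with $4a\sin^2(x_*/2)=3$. Choose an odd $k$ with $|\mu k-x_*|\le\mu$. Then \eqref{Phi} applies, and $|\omega_k-2|\le C_0\mu$ for a constant $C_0\ge1$. At $t=1/(C_0\mu)$, equation \eqref{xi} gives
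\[
\Big|\frac{d\hat\xi_k}{dt}+\im\omega_k\hat\xi_k\Big|
=|\alpha\hat\Phi_k|\,\Big|\int_0^t\e^{-\im\omega_kt'}\cos^2t'\,dt'\Big|
\ge|\alpha\hat\Phi_k|\Big(\frac t8-C\Big).
\]
Indeed, the term $\frac14\e^{\im(2-\omega_k)t'}$ of the integrand has real part at least $1/8$, and the other two terms have bounded integrals. Hence $|z_{10}(t)|_3\ge1/(C\mu)$, which contradicts \eqref{contra}.
\end{proof}

\appendix
\section{Appendix: analytic solutions of the NLS.}

Persistence of analyticity is classical; see \cite{KM86} for a general method. We include a direct proof of the case used above.

\begin{lemma}\label{l.nls}
Let $\sigma,T>0$. There are $\sigma'>0$ and constants $C_r$ such that, whenever $\norma{\varphi^0}_{0,\sigma}\le1$, the solution of \eqref{nls} exists for $|\tau|\le aT$ and satisfies \eqref{H}.
\end{lemma}

\begin{proof}
Let $0<\rho\le\sigma/2$. The norm $W_\rho(g):=\sum_l\e^{\rho|l|}|\hat g_l|$ is submultiplicative and is preserved by the linear Schr\"odinger flow. So the solution exists, and is smooth, as long as $W_\rho(\varphi)$ stays bounded. Conservation of $\int|\varphi|^2$ and of $\int(|\varphi_x|^2+\gamma|\varphi|^4)$, together with $\norma\varphi_{L^4}^4\le C\norma\varphi_{L^2}^3\norma\varphi_{H^1}$, bounds the $H^1$ norm. Hence $W_0(\varphi)\le M$, with $M$ independent of $\rho$ and $\tau$.

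Consider the seminorm $D:=W_\rho-W_0$, whose weights are $\e^{\rho|l|}-1$. Expanding the product gives $D(|g|^2g)\le W_\rho(g)^3-W_0(g)^3$. So, for $\tau\geq0$ and as long as $D(\varphi)\le1$, Duhamel's formula yields
\[
D(\varphi(\tau))\le D(\varphi^0)+3|\gamma|(M+1)^2\int_0^\tau D(\varphi(\tau'))\,d\tau'.
\]
Moreover $D(\varphi^0)\le\rho\sum_l|l|\e^{-\sigma|l|/2}\le C\rho$. If $\rho$ is small enough, Gronwall's lemma keeps $D(\varphi)<1$ up to $\tau=aT$, and likewise for negative times. Thus $W_\rho(\varphi)\le M+1$, and \eqref{H} holds with $\sigma'=\rho/2$.
\end{proof}

\begin{thebibliography}{KSM92}

\bibitem[BCP09]{BCP09} D. Bambusi, A. Carati, T. Penati, \emph{Boundary effects on the dynamics of chains of coupled oscillators}, Nonlinearity \textbf{22} (2009), 923--946. Numbering refers to arXiv:0802.2211, version dated 17/10/08.

\bibitem[BG06]{BG06} D. Bambusi, B. Gr\'ebert, \emph{Birkhoff normal form for partial differential equations with tame modulus}, Duke Math. J. \textbf{135} (2006), 507--567.

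\bibitem[BMP08]{BMP08} D. Bambusi, D. Muraro, T. Penati, \emph{Numerical studies on boundary effects on the FPU paradox}, Phys. Lett. A \textbf{372} (2008), 2039--2042.

\bibitem[GM06]{GM06} J. Giannoulis, A. Mielke, \emph{Dispersive evolution of pulses in oscillator chains with general interaction potentials}, Discrete Contin. Dyn. Syst. Ser. B \textbf{6} (2006), 493--523.

\bibitem[Kal88]{Kal88} L. A. Kalyakin, \emph{Asymptotic decay of a one-dimensional wave packet in a nonlinear dispersive medium}, Math. USSR Sb. \textbf{60} (1988), 457--483.

\bibitem[Kat87]{Kat87} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 113--129.

\bibitem[KM86]{KM86} T. Kato, K. Masuda, \emph{Nonlinear evolution equations and analyticity. I}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{3} (1986), 455--467.

\bibitem[KSM92]{KSM92} P. Kirrmann, G. Schneider, A. Mielke, \emph{The validity of modulation equations for extended systems with cubic nonlinearities}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{122} (1992), 85--91.

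\bibitem[MP06]{MP06} V. Mastropietro, M. Procesi, \emph{Lindstedt series for periodic solutions of beam equations with quadratic and velocity dependent nonlinearities}, Commun. Pure Appl. Anal. \textbf{5} (2006), 1--28; arXiv:math/0505283.

\bibitem[Pas23]{Pas23} S. Pasquali, \emph{Energy cascade for the Klein--Gordon lattice}, arXiv:2304.07146.

\bibitem[PPP16]{PPP16} D. Pelinovsky, T. Penati, S. Paleari, \emph{Approximation of small-amplitude weakly coupled oscillators by discrete nonlinear Schr\"odinger equations}, Rev. Math. Phys. \textbf{28} (2016), 1650015.

\bibitem[Sch98]{Sch98} G. Schneider, \emph{Justification of modulation equations for hyperbolic systems via normal forms}, NoDEA Nonlinear Differential Equations Appl. \textbf{5} (1998), 69--82.

\bibitem[Sha85]{Sha85} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

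\end{thebibliography}

\end{document}
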